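\documentclass[runningheads,envcountsect,envcountsame]{llncs}
\usepackage{amsmath,amssymb,tikz,url}

\newcommand{\tr}{\mathrm{tr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cut}{\mathsf{cut}}
\newcommand{\wh}{\widehat}
\newcommand{\ev}[1]{\langle #1\rangle}
\newcommand{\QED}{\hspace*{\fill}$\square$}

\begin{document}

\title{A Complete Criterion for Causal Identification\\ from Quantum Observations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Causal Identification from Quantum Observations}
\institute{}
\maketitle

\begin{abstract}
Which causal effects can be computed from observations when some causes are
hidden? For classical variables, the answer is the hedge criterion. For quantum
systems observed by projective measurement, only sufficient conditions have
been known. This paper gives a necessary and sufficient criterion, decidable in
polynomial time, for string diagrams with classical and quantum wires,
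arbitrary hidden structure and any number of interventions.

The criterion applies to a broad class of observation schemes. It depends on a
scheme only through the extent to which its statistics can simulate cutting a
wire. Classical observation cannot do this, and we recover the hedge criterion.
Projective measurement can, and the criterion becomes local: an effect is
identifiable unless an intervened system both feeds a district of the query and
shares a hidden cause with it. Hence quantum observation identifies strictly
more than classical observation.

We also give a complete criterion for the case where every system has to be
measured in a basis in every run, which shows that the advantage then
disappears. Finally, we extend the local criterion to graphs with quantum
common causes of known decomposition.
\end{abstract}

\section{Introduction}\label{sec:intro}

Watching a classical system leaves it unchanged, and so watching often cannot
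tell a causal influence from a hidden common cause. A quantum system is
disturbed by measurement, and one might expect every quantum observation to be
as good as an experiment. This is not the case. An experimenter who may only
perform a projective measurement cannot replace the state she finds by one of
her choosing, and some causal effects stay out of her reach~\cite{FK}. This
paper determines which ones.

The problem is that of \emph{causal identifiability}. We know a causal
structure, some of whose wires are hidden, and we know the statistics of all
observations of the other wires. We ask whether this determines the result of a
given intervention.

For classical variables the answer is known. Tian and Pearl introduced a
factorisation of the observed distribution into confounded components, also
called districts~\cite{TianPearl}. Shpitser and Pearl~\cite{SP} and Huang and
Valtorta~\cite{HV} showed that the resulting algorithm is complete. It fails
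exactly when the graph contains a configuration called a \emph{hedge}.

Jacobs, Kissinger and Zanasi~\cite{JKZ} recast intervention as cutting a string
diagram, and factorisation as the disintegration of a comb. They obtained a
sufficient condition for a single intervention, and proposed both a full
characterisation and an extension to quantum processes as future work. The
diagrammatic method has been developed further in~\cite{LT,CL}. Friend and
Kissinger~\cite{FK} posed the quantum problem, with projective measurements as
observations, and proved a front-door theorem and other sufficient conditions
for a single intervention. More general instruments, including disturbing
classical ones, are treated in~\cite{BFK,FKSW} for Markovian models, which have
no hidden confounding. Earlier, Ried et al.~\cite{Ried} had shown that
projective measurements on two qubits can sometimes tell a direct cause from a
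common cause. To our knowledge, no necessary and sufficient criterion was known
for quantum observation in the presence of hidden causes.

The classical theorem does not answer the question. Its counterexamples can be
told apart by measuring in another basis, and its criterion turns out to be too
strict. The reason is that a measurement whose outcome is ignored acts as a
known amount of noise. By comparing measured with unmeasured runs, one can
extrapolate to total noise, and total noise is exactly the cut of~\cite{JKZ}.

Our main result, Theorem~\ref{thm:main}, shows that this is all that quantum
observation adds. We sort the observed wires by the cuts that their statistics
can simulate, and modify the notion of hedge accordingly. An effect is then
identifiable if and only if there is no such hedge and, where arbitrary
instruments are allowed as interventions, no \emph{loop}. The theorem holds for
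every fixed choice of dimensions of the observed systems. It contains the
classical completeness theorem, and for fully quantum diagrams it reduces to a
local test (Corollary~\ref{cor:quantum}). Sufficiency is proved by extending
the factorisation of Tian and Pearl. Necessity needs counterexamples that
survive all measurements at once. We obtain them by showing that hidden wires
can realise an arbitrary traceless tensor on a connected part of the diagram,
which reduces the problem to linear algebra at each observed wire.

Sections~\ref{sec:channels} and~\ref{sec:models} introduce channels and causal
models, and Section~\ref{sec:relay} presents a running example. In
Section~\ref{sec:surgery} we classify observation schemes, and in
Section~\ref{sec:return} we use this to solve the example.
Sections~\ref{sec:factor} and~\ref{sec:hide} prove the two halves of the
criterion. Section~\ref{sec:general} states it and draws consequences,
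including the cases of compulsory measurement and of quantum common causes.
Section~\ref{sec:conclusion} concludes.

\section{Channels and Instruments}\label{sec:channels}

A \emph{system} is a finite-dimensional $C^*$-algebra. It is \emph{classical}
if it consists of diagonal matrices, and \emph{quantum} if it is a full matrix
algebra. We write $U$ for its real vector space of Hermitian elements,
$U^0\subseteq U$ for the traceless ones, and $u$ for the maximally mixed state.
The space of a composite system is the real tensor product of the spaces of its
parts. Linear maps between systems can therefore be treated as real tensors.

For $s\in U$ and $e\in U^*$, we write $s\,e$ for the map $\rho\mapsto e(\rho)s$.
Thus $s\,\tr$ discards its input and prepares $s$. In particular,
\[ \cut := u\,\tr \]
is the map that is inserted by the surgery of~\cite{JKZ}.

A \emph{channel} is a completely positive trace-preserving map. An
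\emph{instrument} is a finite family of nonzero completely positive maps, its
\emph{branches}, whose sum is a channel. Classical channels are stochastic
matrices. A classical system can be copied, and a quantum one cannot.

A channel $\Phi$ has \emph{full support} if its Choi matrix is positive
definite. Equivalently, $\Phi-\varepsilon\,u\,\tr$ is completely positive for
some $\varepsilon>0$. This is an open condition. So if $\Phi$ has full support
and $\tr\circ\Psi=0$, then $\Phi+\varepsilon\Psi$ is a channel with full
support for all small $\varepsilon$.

\section{Causal Models as String Diagrams}\label{sec:models}

As in~\cite{FK}, a causal structure is a diagram in which certain wires are
open to the experimenter.

\begin{definition}
A \emph{causal structure} is a finite acyclic diagram of boxes and wires. Each
wire has one \emph{source} box. It is either \emph{hidden}, with exactly one
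\emph{target} box, or a \emph{locus}, with any number of targets. Each locus
$v$ carries a fixed classical or quantum system $U_v$ with $\dim U_v\ge2$. A
locus with two or more targets is \emph{shared}, and must be classical.

A \emph{model} $M$ assigns a system to each hidden wire and a channel to each
box.
\end{definition}

Let $V$ be the set of loci. We fix a topological order of the boxes, and order
the loci by their sources, breaking ties arbitrarily. Given linear maps
$\tau_v\colon U_v\to U_v$, we obtain a number $M(\tau)$ as follows. Insert
$\tau_v$ directly after the source of $v$, pass or copy its output to the
targets of $v$, or discard it if there are none, and evaluate the diagram. This
number is multilinear in $\tau$. If the $\tau_v$ are branches of instruments,
it is the probability of the corresponding outcomes.

The observations allowed at $v$ form a set of instruments, one of which is used
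in each run. By linearity, only the span of their branches matters.

\begin{definition}\label{def:scheme}
A \emph{scheme} at $v$ is a space $O_v$ of linear maps $U_v\to U_v$, spanned by
the branches of the instruments that it contains, such that:
\begin{itemize}
\item[(O1)] $O_v$ contains a map $\theta_v$ that is the identity on $U_v^0$;
\item[(O2)] $O_v$ contains an instrument with branches $s_j\,e_j$, where the
$s_j$ are states that span $U_v$ and the $e_j$ span $U_v^*$.
\end{itemize}
The locus is \emph{skippable} if $\id\in O_v$, in which case (O1) is automatic.
\end{definition}

Condition (O2) is a form of the marginal informational completeness
of~\cite{FKSW}. Three schemes will be of particular interest.
\begin{itemize}
\item \emph{Direct observation} of a classical system reads its value and
passes it on. Here $O_v$ consists of the diagonal matrices. Shared loci always
carry this scheme.
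\item The \emph{projective} scheme on a quantum system is spanned by the maps
$\rho\mapsto\Pi\rho\Pi$, for all projectors $\Pi$. Taking $\Pi=1$ means not
measuring.
\item The \emph{von Neumann} scheme allows only projectors of rank one. The
system is then measured in some basis in every run.
\end{itemize}

The \emph{data} of a model is the restriction of $M$ to $\prod_vO_v$. This
determines the statistics of randomised and adaptive choices of observation as
well. A model is \emph{positive} if $M(\tau)>0$ whenever each $\tau_v\in O_v$
is nonzero and completely positive. For direct observation, this is the usual
assumption that the joint distribution has no zeros, without which the
classical algorithm is unsound~\cite{Kivva}. Any model whose boxes have full
support is positive.

\begin{definition}
A \emph{query} $(X,Y,Z)$ consists of disjoint sets $X,Y\subseteq V$ and a
subset $Z\subseteq Y$. Its \emph{tests} are the tuples $\tau$ with
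\[
\tau_v=\begin{cases}
\sigma_v\,\tr\ \text{ for some state }\sigma_v & \text{if } v\in X,\\
\text{any element of }O_v & \text{if } v\in Y\setminus Z,\\
\text{any linear map} & \text{if } v\in Z,\\
\id & \text{otherwise.}
\end{cases}
\]
The query is \emph{identifiable} if any two positive models with the same data
agree on all tests.
\end{definition}

With $Z=\emptyset$ this is the analogue of $P(Y\mid\mathrm{do}(X))$. If
$Y=\{y\}$, it asks for the channel from $X$ to $y$. The set $Z$ accommodates
other interventions, such as unitaries. We require of each $v\in Z$ that it is
unshared and that
\begin{equation}\label{eq:Z}
O_v+\{s\,\tr : s\in U_v\}\ \text{ is not the space of all linear maps on }U_v .
\end{equation}
Lemma~\ref{lem:schemes} will show that \eqref{eq:Z} holds for both quantum
schemes.

We also need some combinatorial notions. For $S\subseteq V$, let $\wh S$ be the
set of boxes from which the source of a locus in $S$ can be reached along zero
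or more hidden wires. The boxes of $\wh S$ and the hidden wires between them
form an undirected graph. Two loci of $S$ lie in the same \emph{district} of
$S$ if their sources lie in the same component of this graph. The components
are then exactly the sets $\wh D$, for $D$ a district. We call $S$
\emph{connected} if it has exactly one district. A locus \emph{feeds} $S$ if it
has a target in $\wh S$. For a Bayesian network with latent variables,
districts are the confounded components of~\cite{TianPearl}, and feeding is
parenthood in the latent projection.

Given a query, let $A$ be the set of loci that have a directed path to $Y$
avoiding $X$. Then $Y\subseteq A$ and $A\cap X=\emptyset$. Every locus in
$A\setminus Y$ feeds $A$, and every locus that feeds $A$ lies in $A\cup X$.

\section{Towards Quantum Causal Inference: the Relay Scenario}\label{sec:relay}

Suppose a signal is relayed through three stations, whose outputs are the loci
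$w$, $x$ and $y$. A hidden source $h_1$ affects the first two stations, and an
independent source $h_2$ affects the first and the last:
\[
\begin{tikzpicture}[box/.style={draw,minimum width=8mm,minimum height=5mm},
                    scale=0.85]
\node[box] (h1) at (-1.6,0) {$h_1$};
\node[box] (h2) at (1.6,0) {$h_2$};
\node[box] (bw) at (0,1) {$b_w$};
\node[box] (bx) at (0,2.2) {$b_x$};
\node[box] (by) at (0,3.4) {$b_y$};
\draw[dashed] (h1) to[out=60,in=200] (bw);
\draw[dashed] (h1) to[out=100,in=200] (bx);
\draw[dashed] (h2) to[out=120,in=-20] (bw);
\draw[dashed] (h2) to[out=80,in=-20] (by);
\draw (bw) -- node[right] {$w$} (bx);
\draw (bx) -- node[left] {$x$} (by);
\draw (by) -- node[left] {$y$} (0,4.3);
\end{tikzpicture}
\]
The loci $x$ and $y$ are classical bits, which we write as signs. An engineer
wants to know $P(y\mid\mathrm{do}(x))$, but may not set any signal.

If $w$ is a classical bit, she cannot find out. Let the sources emit uniform
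signs $h_1,h_2$, and put $w=h_1h_2$ and $x=wh_1$. Let $\nu$ be an independent
sign with mean $\tfrac12$. In one model put $y=xh_2\nu$, and in a second model
put $y=\nu$. Since $x=h_2$ when the relay is left alone, the two models give
the same positive joint distribution. Yet when $x$ is set, $y$ has mean $0$ in
the first model and $\tfrac12$ in the second.

Now let $w$ be a qubit, with the sign stored in the computational basis. A
measurement in a conjugate basis randomises the sign. This changes the mean of
$y$ in the first model but not in the second, so the counterexample fails. The
question is whether a better one exists, perhaps using entangled sources. We
will see that it does not.

\section{Observation as Diagram Surgery}\label{sec:surgery}

What matters about a scheme is which cuts it contains. Put
\[ \Sigma_v:=\{s\in U_v : s\,\tr\in O_v\}. \]

\begin{definition}
The locus $v$ is \emph{passive} if $\Sigma_v=0$. It is \emph{cutting} if
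$\Sigma_v$ contains a state and $\Sigma_v\ne U_v$. It is \emph{controlling} if
$\Sigma_v=U_v$.
\end{definition}

\begin{lemma}\label{lem:schemes}
Direct observation is a passive, skippable scheme. The projective scheme is
cutting and skippable. The von Neumann scheme is passive and not skippable.
Both quantum schemes satisfy \eqref{eq:Z}.
\end{lemma}

\begin{proof}
The first claim is immediate, since $s\,\tr$ is diagonal only for $s=0$.
Consider a quantum system of dimension $d$. For (O2), take finitely many bases
whose projectors span $U_v$, and measure in one of them at random.

Let $\Lambda$ be the channel that measures in a Haar-random basis and forgets
the outcome. It lies in both schemes. The standard formula
$\Lambda(\rho)=(\rho+\tr(\rho)1)/(d+1)$ reads
\begin{equation}\label{eq:twirl}
(d+1)\,\Lambda=\id+d\,\cut .
\end{equation}
This gives (O1), and shows that the projective scheme contains $\cut$.

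Each map $\rho\mapsto\Pi\rho\Pi$ is self-adjoint for the inner product
$\tr(\rho\rho')$, whereas $s\,\tr$ is self-adjoint only for $s\in\mathbb Ru$.
So $\Sigma_v\subseteq\mathbb Ru$ in both schemes. For a branch $\tau$ of rank
one, the trace of $\tau$ as an operator on $U_v$ equals $\tr(\tau(1))$. This
linear identity fails for $\cut$, where the two sides are $1$ and $d$, and for
$\id$, where they are $d^2$ and $d$. So the von Neumann scheme contains
neither.

Finally, take linearly independent $a,a'\in U_v^0$. The nonzero functional
$\tau\mapsto\tr(a'\tau(a))-\tr(a\,\tau(a'))$ vanishes on self-adjoint maps and
on all $s\,\tr$. This proves \eqref{eq:Z}. \QED
\end{proof}

Identity \eqref{eq:twirl} is familiar from shadow tomography~\cite{HKP} and
circuit cutting~\cite{Lowe}. The proof also shows that the projective scheme
remains cutting if we add all instruments whose branches have Hermitian Kraus
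operators, such as weak measurements. In fact, for schemes with no preferred
labelling, any disturbance at all is enough to cut.

\begin{proposition}\label{prop:symmetric}
Let $O_v$ be a skippable scheme that is invariant under conjugation by all
permutations (if $v$ is classical) or all unitaries (if $v$ is quantum). Then
$O_v$ is direct observation, or it is cutting or controlling.
\end{proposition}

\begin{proof}
Suppose $O_v$ contains a channel $\Phi\ne\id$. The group acts on $U_v^0$ by a
nontrivial, absolutely irreducible representation. So the average of the
conjugates of $\Phi$ has the form $\lambda\,\id+(1-\lambda)\,\cut$. We have
$\lambda\neq1$, because $\id$ is an extreme point of the set of channels. Hence
$\cut\in O_v$.

Otherwise, every instrument in $O_v$ sums to $\id$. For the instrument in (O2),
this is impossible on a quantum system. On a classical system, it forces all
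branches to be diagonal, and (O2) then supplies all diagonal matrices. \QED
\end{proof}

From now on, we assume that every locus is passive, cutting or controlling.

\section{Returning to the Relay Scenario}\label{sec:return}

Let $p_1,p_2,p_3$ be the distributions of $(x,y)$ when the qubit $w$ is
measured in each of the three Pauli bases, and let $p_0$ be their distribution
when it is not measured. For a qubit, $\Lambda$ is the average over these three
bases. So by \eqref{eq:twirl},
\[ \tilde p:=\tfrac12\,(p_1+p_2+p_3-p_0) \]
is the distribution obtained by inserting $\cut$ at $w$. In the cut diagram the
box $b_w$ is discarded, and no hidden wires join $b_x$ to $b_y$. Therefore
\[ P(y\mid\mathrm{do}(x))=\frac{\tilde p(x,y)}{\tilde p(x)} \]
in every positive model, whether the sources are classical or quantum. The
outcomes of the measurements at $w$ are never used. For the two models of
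Section~\ref{sec:relay}, the mean of $y$ under $\tilde p$ is
$\frac12(0+0+\frac12-\frac12)=0$ and $\frac12(\frac32-\frac12)=\frac12$
respectively, as it should be.

\section{The District Factorisation}\label{sec:factor}

A cut removes the influence of $w$, but it does not let us choose what $w$
emits. So it is of no help at a locus that feeds the part of the diagram we
want to learn. This suggests the following definition.

\begin{definition}\label{def:hedge}
Let $C$ be a district of $A$. A \emph{hedge} for $C$ is a connected set
$F\supsetneq C$ such that every locus in $F\setminus C$ is either passive and
feeds $F$, or cutting and feeds $C$. A \emph{loop} in $C$ is a locus of
$C\cap Z$ that feeds $C$.
\end{definition}

Fix a district $C$ of $A$. Call $v\in C$ \emph{internal} if it is unshared and
feeds $C$. We choose an instrument in $O_v$ at every locus $v$:
\begin{itemize}
\item at an internal locus, any instrument;
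\item at a cutting locus outside $C$ that does not feed $C$, a single branch
$\sigma\,\tr$ with $\sigma$ a state in $\Sigma_v$;
\item at a controlling locus outside $C$, the branches $\frac1m\,s_j\,\tr$,
where $s_1,\dots,s_m$ are the states in (O2);
\item elsewhere, the instrument in (O2), which at a shared locus we take to be
the reading of its value.
\end{itemize}
Thus at each non-internal locus, branch $j$ consists of an effect on the source
followed by the preparation of a state.

Let $S\subseteq V$ satisfy $C\subseteq S$ or $\wh S\cap\wh C=\emptyset$. We
define a function $q_S$ of the outcomes $(j_v)_{v\in V}$ by evaluating the
following diagram. Keep only the boxes in $\wh S$ and the hidden wires between
them. If $C\subseteq S$, insert branch $j_v$ at each internal locus $v$. At
every other locus $v\in S$, apply the effect of branch $j_v$ to the source.
Discard all remaining outputs. Finally, into each input that is a non-internal
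locus $v$, feed the state of branch $j_v$.

The function $q_V$ is the joint distribution of the outcomes. It is determined
by the data, and it is strictly positive in a positive model. Our aim is to
compute $q_C$ from it. Call $w\in S\setminus C$ \emph{removable from $S$} if it
is controlling, or cutting and does not feed $C$, or passive and does not feed
$S$. Write $q_S^{\le v}$ for the sum of $q_S$ over the outcomes of the loci of
$S$ after $v$, and $q_S^{<v}$ for the further sum over $j_v$.

The first part of the next lemma is the factorisation of~\cite{TianPearl},
which \cite{JKZ} expresses as comb disintegration. It does not depend on what
the hidden wires carry (compare~\cite{HLP}).

\begin{lemma}\label{lem:factor}
Let $C\subseteq S\subseteq V$ and suppose $q_S$ is strictly positive.
\begin{itemize}
\item[(a)] If $D$ is the district of $S$ containing $C$, then
$q_D=\prod_{v\in D}q_S^{\le v}/q_S^{<v}$.
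\item[(b)] If $w$ is removable from $S$, then $q_{S\setminus\{w\}}$ is
$\sum_{j_w}q_S$ when $w$ is passive, and a fixed positive multiple of $q_S$
otherwise.
\end{itemize}
In both cases the new function is strictly positive.
\end{lemma}

\begin{proof}
(a) No hidden wire or internal locus joins $\wh D$ to $\wh{S\setminus D}$. So
$q_S=q_D\,q_{S\setminus D}$, and both factors are strictly positive. Let $E$ be
$D$ or $S\setminus D$, and let $v\in E$. Summing over the outcomes of the loci
of $E$ after $v$ turns their branches into channels. The boxes after the source
of $v$ are then part of a channel whose outputs are all discarded, so they can
be deleted. Hence $q_E^{\le v}$ depends only on the outcomes up to $v$. In the
same way, the sum of $q_E$ over all outcomes in $E$ is $1$.

It follows that $k_v:=q_E^{\le v}/q_E^{<v}$ is a distribution of $j_v$ that
depends only on earlier outcomes, and that $q_E=\prod_{v\in E}k_v$. Therefore
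$q_S=\prod_{v\in S}k_v$. Summing this from the last locus backwards gives
$q_S^{\le v}/q_S^{<v}=k_v$.

(b) If $w$ is passive, no box of $\wh S$ receives its state, and summing over
$j_w$ turns its effect into $\tr$. In the other two cases, its effect is
already a fixed multiple of $\tr$. So in all cases the source leg of $w$ is
discarded. The boxes of $\wh S$ outside $\wh{S\setminus\{w\}}$ can now be
deleted, from last to first. \QED
\end{proof}

\begin{lemma}\label{lem:algorithm}
One can decide in polynomial time whether $C$ has a hedge. If it has none, then
$q_C$ is a rational function of the data, on positive models.
\end{lemma}

\begin{proof}
Start with $S=V$. Repeatedly replace $S$ by its district containing $C$, or
delete a removable locus, until nothing changes. The final $S$ is connected,
contains $C$ and has no removable locus. So it is either $C$ or a hedge.
Conversely, a hedge $F$ remains inside $S$ throughout, since $F$ is connected
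and none of its loci is removable from a set containing $F$. By
Lemma~\ref{lem:factor}, each step computes the new $q_S$ from the old. \QED
\end{proof}

\begin{proposition}\label{prop:sound}
Suppose no district of $A$ has a hedge or a loop. Let $\tau$ be a tuple such
that $\tau_v=\sigma_v\,\tr$ for $v\in X$, $\tau_v\in O_v$ for
$v\in A\setminus Z$, and $\tau_v$ is a channel for $v\notin A\cup X$. Then
$M(\tau)$ is a rational function of the data, on positive models.
\end{proposition}

\begin{proof}
A locus outside $A\cup X$ does not feed $A$, and a locus in $X$ has its source
leg discarded. So the boxes outside $\wh A$ can be deleted from last to first.
What remains are the blocks $\wh C$, one for each district $C$ of $A$.

Now expand $\tau$ linearly. An internal locus of a district is not in $Z$,
because there are no loops. So its map is a combination of branches of
instruments in $O_v$. At any other locus of $A$, expand $\tau_v$ in the maps
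$s_k\,e_j$ given by (O2). If the locus is shared, then $\tau_v$ is diagonal,
and we only need $k=j$. If it is unshared, then $e_j$ and $s_k$ do not act on
the same block. At a locus in $X$, expand $\sigma_v$ in the states $s_k$.

Each resulting term is a product with one factor for each district $C$. That
factor is a value of $q_C$, for a suitable choice of instruments at the
internal loci. Lemma~\ref{lem:algorithm} finishes the proof. \QED
\end{proof}

\section{Hiding an Influence from the Data}\label{sec:hide}

For the converse, we first allow boxes to be arbitrary tensors. Fix systems on
the hidden wires. A box $b$ has a tensor space $\mathcal T_b$, with a leg $U_e$
for each output $e$ and a leg $U_e^*$ for each input $e$. The evaluation that
defines $M(\tau)$ extends linearly to every
$\Delta\in\bigotimes_b\mathcal T_b$, and we write it as $\ev{\Delta,\tau}$. A
tensor is \emph{traceless at} a locus if applying $\tr$ to the source leg of
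that locus gives zero.

Let $B$ be a model and $S$ a connected set of loci. An
\emph{$S$-perturbation} of $B$ is a tensor
\[ \Gamma\otimes\bigotimes_{b\notin\wh S}B_b ,
\qquad\text{where }\Gamma\in\bigotimes_{b\in\wh S}\mathcal T_b
\text{ is traceless at every locus of }S. \]
The tensor $\Gamma$ need not be positive, and need not be a product over boxes.
Nevertheless it can be realised by honest models. The construction builds on
the parity models of~\cite{SP} and the small perturbations used by
Evans~\cite{Evans}.

\begin{lemma}\label{lem:realise}
Suppose the boxes of $B$ have full support. For $i=1,\dots,m$, let $\Delta_i$
be an $S_i$-perturbation of $B$, where the $S_i$ have a locus in common. Then
there are models $M_+$, $M_-$ whose boxes have full support, and a constant
$\kappa>0$, such that for all $\tau$,
\[ M_+(\tau)-M_-(\tau)=\kappa\sum_i\ev{\Delta_i,\tau}. \]
Their hidden systems are those of $B$, enlarged by classical registers.
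\end{lemma}

\begin{proof}
By splitting each $\Delta_i$ into a sum, we may assume that
$\Gamma_i=\bigotimes_{b\in\wh S_i}g_b^i$, where $g_b^i$ is traceless at each
locus of $S_i$ with source $b$. Add to every hidden wire $e$ a register of $m$
signs $\lambda_e^1,\dots,\lambda_e^m$. For $b\in\wh S_i$, let $\chi_b^i$ be the
product of the $\lambda_e^i$ over the hidden wires $e$ at $b$ that have both
ends in $\wh S_i$.

The new box $b$ reads its incoming signs and emits its outgoing signs. For
given values of all these signs, its component is the uniform probability of
the outgoing signs times
\begin{equation}\label{eq:box}
B_b+\sum_{i\,:\,b\in\wh S_i}\varepsilon_b^i\,\chi_b^i\,g_b^i .
\end{equation}
Each added term vanishes when all outputs are discarded. Indeed, either $b$ is
the source of a locus in $S_i$, where $g_b^i$ is traceless, or $b$ has a hidden
output into $\wh S_i$, whose sign averages to zero. So for small
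$\varepsilon_b^i$ we obtain a channel with full support.

To evaluate the new model, expand the tensor product of the expressions
\eqref{eq:box} and average over all signs. In each term, every box chooses
either $B_b$ or one index $i$. The average is zero unless, for each $i$, every
hidden wire inside $\wh S_i$ has both or neither of its ends choosing $i$.
Since $S_i$ is connected, $i$ is then chosen by all of $\wh S_i$ or by no box.
The sets $\wh S_i$ have a box $c$ in common, so at most one index is chosen.
The new model thus has the value
\[ B(\tau)+\sum_i\Big(\prod_{b\in\wh S_i}\varepsilon_b^i\Big)
   \ev{\Delta_i,\tau}. \]
Let $n$ be the number of boxes. Put $\varepsilon_b^i=\varepsilon$ for $b\ne c$,
and $\varepsilon_c^i=\pm\varepsilon^{\,n+1-|\wh S_i|}$. Every product equals
$\pm\varepsilon^n$, so we can take $\kappa=2\varepsilon^n$. \QED
\end{proof}

Now fix a district $C$ of $A$, together with a hedge $F$ or a loop. In the case
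of a loop, put $F=C$. We build a base model and a perturbation that some test
detects.

Let each hidden wire carry a classical bit. For each wire $e$, choose
$a_e\in U_e^0$ and $f_e\in U_e^*$ with $f_e(a_e)=1$. If $e$ is a cutting locus,
we also require $f_e(\Sigma_e)=0$. This is possible, since a proper subspace
that contains a state cannot contain $U_e^0$.

Call a wire \emph{active} if it is a locus in $A$ or a hidden wire with target
in $\wh A$. We designate a \emph{reader} for the following wires, and no
others:
\begin{itemize}
\item for each active wire with a target in $\wh A$, one such target;
\item for each cutting locus in $F\setminus C$, its unique target, which lies
in $\wh C$.
\end{itemize}
For $b\in\wh A$, let $h_b\in\mathcal T_b$ be the product tensor with $a_e$ on
each active output, $u$ on the other outputs, $f_e$ on each input of which $b$
is the reader, and $\tr$ on the other inputs. Every box in $\wh A$ has an
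active output, so $\tr\circ h_b=0$. Define
\[
B_b:=\begin{cases}u\,\tr+\eta\,h_b & \text{if } b\in\wh A,\\
u\,\tr & \text{otherwise,}\end{cases}
\qquad\qquad
\Delta_0:=\bigotimes_{b\in\wh C}h_b\otimes\bigotimes_{b\notin\wh C}B_b .
\]
For small $\eta>0$ the boxes of $B$ have full support, and $\Delta_0$ is a
$C$-perturbation of $B$.

We define a test $\tau^*$ as follows. At $v\in X$, take $\sigma_v\,\tr$ with
$f_v(\sigma_v)\neq0$. At $v\in Y$, take $\theta_v$ if $v$ has a reader.
Otherwise take an element of $O_v$ with $\tr\circ\tau_v^*=f_v$, which exists by
(O2). Take $\id$ at all other loci.

\begin{lemma}\label{lem:detect}
Let $r=|\wh A\setminus\wh C|$. Then $\ev{\Delta_0,\tau^*}$ is a polynomial in
$\eta$ in which $\eta^r$ has a nonzero coefficient $K$.
\end{lemma}

\begin{proof}
The coefficient comes from the term in which every box of $\wh A$ carries
$h_b$. This term factorises over the wires. An active wire contributes
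$f_e(a_e)=1$, as the active wires without a reader lie in $Y$. An inactive wire
with a reader feeds $A$, so it lies in $X$ and contributes $f_e(\sigma_e)\ne0$.
Every other wire contributes $1$. \QED
\end{proof}

The role of a hedge is to carry a second perturbation, which the observations
cannot distinguish from the first.

\begin{lemma}\label{lem:hedge}
If $F$ is a hedge for $C$, then $F\cap X\ne\emptyset$. Moreover, there is an
$F$-perturbation $\Delta_1$ of $B$ such that
$\ev{\Delta_1,\tau}=\ev{\Delta_0,\tau}$ whenever $\tau_w\in O_w$ for all
$w\in F\setminus C$.
\end{lemma}

\begin{proof}
The connected set $F$ strictly contains a district of $A$, so
$F\not\subseteq A$. The last locus of $F\setminus A$ feeds a later locus of
$F$, which lies in $A$. Hence it belongs to $X$.

For each $w\in F\setminus C$, choose a target of $w$ in $\wh F$. Let
$L_w=U_w\otimes U_w^*$ consist of the source leg of $w$ and its leg at that
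target. This space is dual to the space of maps on $U_w$, by
$\ev{a\otimes f,\tau_w}=f(\tau_w(a))$. Let $N_w\subseteq L_w$ be the
annihilator of $O_w$, and put $L_w^0=U_w^0\otimes U_w^*$. The annihilator of
$L_w^0$ is $\{s\,\tr: s\in U_w\}$. Therefore
\begin{equation}\label{eq:dual}
N_w+L_w^0=\{\xi\in L_w : \ev{\xi,\,s\,\tr}=0\text{ for all }s\in\Sigma_w\}.
\end{equation}
If $w$ is passive, this space is all of $L_w$. If $w$ is cutting, it contains
$U_w\otimes f_w$, and the target leg of $w$ in $\Delta_0$ is exactly $f_w$,
because the reader of $w$ lies in $\wh C$.

By \eqref{eq:dual}, there is a linear map $R_w\colon N_w+L_w^0\to L_w^0$ with
$R_w\xi-\xi\in N_w$ for all $\xi$. Let $\Delta_1$ be the result of applying all
the $R_w$ to $\Delta_0$. They act on disjoint sets of legs, all belonging to
boxes in $\wh F$. The result is traceless on $F\setminus C$ by construction,
and on $C$ because those source legs are untouched. So $\Delta_1$ is an
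$F$-perturbation.

Applying the $R_w$ one at a time writes $\Delta_1-\Delta_0$ as a sum of
tensors, each of which lies in $N_w$ on the legs of some $w$. If $w$ is
unshared, evaluation pairs these legs with $\tau_w\in O_w$, which gives zero.
If $w$ is shared, expand the legs at its other targets in a basis. These legs
then multiply $\tau_w$ by a diagonal matrix. The product is again in $O_w$, so
the result is again zero. \QED
\end{proof}

\begin{proposition}\label{prop:complete}
If some district of $A$ has a hedge or a loop, then there are two models with
the same data that disagree on a test. Their boxes have full support and their
hidden wires are classical.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:detect}, we can choose a small $\eta>0$ with
$\ev{\Delta_0,\tau^*}\ne0$.

For a hedge, apply Lemma~\ref{lem:realise} to $\Delta_0$ and $-\Delta_1$. The
two models have the same data by Lemma~\ref{lem:hedge}. The test $\tau^*$
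discards the source leg of a locus in $F\cap X$, where $\Delta_1$ is traceless.
So $\ev{\Delta_1,\tau^*}=0$, and the models disagree on $\tau^*$.

For a loop $v$, both ends of $v$ lie in $\wh C$, so $\Delta_0$ has the tensor
factor $a_v\otimes f_v$. By \eqref{eq:Z}, there is a nonzero
$\xi\in U_v^0\otimes U_v^*$ that annihilates $O_v$. Replacing the factor by
$\xi$ gives a $C$-perturbation $\Delta$ that vanishes on all observations. As
$v\in Z$, we may replace $\tau_v^*$ by a map $\tau_v$ with
$\ev{\xi,\tau_v}=1$. The value of $\Delta$ on the new test is
$\ev{\Delta_0,\tau^*}\neq0$. Now apply Lemma~\ref{lem:realise} to $\Delta$.
\QED
\end{proof}

\section{The General Case}\label{sec:general}

We can now put the two halves together.

\begin{theorem}\label{thm:main}
Fix a causal structure in which every locus is passive, cutting or controlling,
and a query for which the loci in $A\setminus Y$ are skippable. The query is
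identifiable if and only if no district of $A$ has a hedge or a loop.

This condition can be decided in polynomial time. When it holds, every test is
a rational function of the data. When it fails, there is a counterexample with
full support and classical hidden wires.
\end{theorem}

\begin{proof}
By skippability, every test satisfies the hypotheses of
Proposition~\ref{prop:sound}. The converse is Proposition~\ref{prop:complete},
and the decision procedure is Lemma~\ref{lem:algorithm}. \QED
\end{proof}

Suppose all loci are directly observed. Then Definition~\ref{def:hedge}
describes the classical hedges, and we recover the completeness theorem
of~\cite{SP,HV}, whether the hidden wires are classical or quantum. Controlling
loci play the part of the surrogate experiments of~\cite{BP}. By
Proposition~\ref{prop:symmetric}, the theorem also settles the problem for all
symmetric skippable schemes, with arbitrary hidden confounding.

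For quantum observation, the recursion in the classical criterion disappears.

\begin{corollary}\label{cor:quantum}
Suppose every locus has the projective scheme, or any other skippable cutting
scheme. Call $x\in X\cup Z$ \emph{obstructing} if there is a district $C$ of
$A$ such that $x$ feeds $C$ and $C\cup\{x\}$ is connected.
\begin{itemize}
\item[(a)] The query is identifiable if and only if no locus is obstructing.
\item[(b)] Allowing arbitrary instruments as observations at a set $I$ of loci
makes the query identifiable if and only if $I$ contains all obstructing loci.
\end{itemize}
\end{corollary}

\begin{proof}
The obstructing loci in $Z$ are exactly the loops. An obstructing locus
$x\in X$ gives the hedge $C\cup\{x\}$. Conversely, let $F$ be a hedge for $C$.
As $F$ is connected, there is an $x\in F\setminus C$ such that $\wh{\{x\}}$
meets $\wh C$. Then $C\cup\{x\}$ is connected, so $x\notin A$. Since $x$ is
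cutting, it feeds $C$, and so it lies in $X$ and is obstructing. This proves
(a).

For (b), the loci in $I$ become controlling, and can be removed from $Z$
without changing the tests. The same argument shows that a hedge or loop
remains exactly when some obstructing locus lies outside $I$. \QED
\end{proof}

If we replace direct observation at an unshared locus by the projective scheme,
we create no new hedge. So quantum observation identifies every query that
classical observation does, and by Section~\ref{sec:return} it identifies
strictly more. Part (b) is a further contrast, since choosing the cheapest
experiments that identify a classical effect is NP-hard~\cite{AEK}.

\subsection{Compulsory Measurement}

The advantage relied on runs in which a locus is not measured. If there are no
such runs, then leaving a locus alone is itself an intervention. The
construction of Section~\ref{sec:hide} still gives a complete answer.

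\begin{theorem}\label{thm:compulsory}
Suppose each locus in $A\setminus Y$ is skippable or has the von Neumann
scheme, and let $W$ be the set of the latter. The query $(X,Y,Z)$ is
identifiable if and only if, for every $T\subseteq W$, the query
$(X\cup T,Y,Z)$ has no hedge or loop.
\end{theorem}

\begin{proof}
Write $A_T\subseteq A$ for the set $A$ of the query $(X\cup T,Y,Z)$, and $d_w$
for the Hilbert space dimension at $w\in W$. For sufficiency, use
\eqref{eq:twirl} to expand $\id=(d_w+1)\Lambda-d_w\,\cut$ at each $w\in W$.
Each term has $\cut$ on some $T\subseteq W$, and the channel $\Lambda\in O_w$
on $W\setminus T$. So Proposition~\ref{prop:sound} applies to it, for the query
$(X\cup T,Y,Z)$.

For necessity, a loop for $(X\cup T,Y,Z)$ is also a loop for $(X,Y,Z)$, and
Proposition~\ref{prop:complete} applies. So let $F$ be a hedge for a district
$C$ of $A_T$. Construct $\Delta_0$, $\Delta_1$, $\tau^*$, $r$ and $K$ for the
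query $(X\cup T,Y,Z)$. Let $\tau'$ be $\tau^*$ with $\id$ at the loci of $T$.
This is a test of the original query. The loci of $T$ are inactive and have no
reader, so the coefficient of $\eta^r$ in $\ev{\Delta_0,\tau'}$ is still $K$.
By Lemma~\ref{lem:realise}, it suffices to show that the polynomial
$\ev{\Delta_0-\Delta_1,\tau'}$ is nonzero. If $F$ meets $X$, this holds because
$\ev{\Delta_1,\tau'}=0$.

Otherwise $F$ meets $T$, by Lemma~\ref{lem:hedge}. Also $F\subseteq A$, since
each locus of $F$ has a path to $C$ whose loci all lie in $F$. Let $\tau''$ be
$\tau'$ with $\id$ replaced by $(d_w+1)\Lambda$ at each
$w\in W\cap(F\setminus C)$. These two maps agree on traceless vectors, and
$\tau''_w\in O_w$ for all $w\in F\setminus C$. Hence
\[ \ev{\Delta_1,\tau'}=\ev{\Delta_1,\tau''}=\ev{\Delta_0,\tau''}. \]
In the coefficient of $\eta^r$, the replacement leaves the factor of an active
locus unchanged, and multiplies that of an inactive locus by $d_w+1$. So the
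coefficient of $\eta^r$ in $\ev{\Delta_0-\Delta_1,\tau'}$ is
\[ K\Big(1-\prod_{w\in W\cap(F\setminus A_T)}(d_w+1)\Big). \]
The product includes a locus of $T$, so this is nonzero. \QED
\end{proof}

Von Neumann loci are passive, so when all loci have this scheme, the case
$T=\emptyset$ contains the classical hedge criterion. Thus compulsory
measurement never identifies more than classical observation does.

\subsection{Quantum Common Causes}

So far, a quantum locus has had at most one target. It was suggested
in~\cite{JKZ} that the quantum common causes of Allen et al.~\cite{Allen} could
take the place of copying. We now show that Corollary~\ref{cor:quantum}(a)
holds in that setting.

Let $G$ be a directed acyclic graph with observed and latent nodes. Each node
$v$ applies a channel to what it receives from its parents, and outputs a
system with Hilbert space
\begin{equation}\label{eq:split}
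H_v=\bigoplus_k\Big(H_{v,k}\otimes
\bigotimes_{w\text{ a child of }v}H_{v,w,k}\Big).
\end{equation}
The label $k$ is then measured, $H_{v,k}$ is discarded, and each child $w$
receives $k$ and $H_{v,w,k}$. With one-dimensional factors this is copying, and
with a single $k$ it gives the models of Costa and Shrapnel~\cite{CS}.

At an observed node, the decomposition \eqref{eq:split} is known, and any
projective measurement on the whole of $H_v$ may be made before the system is
divided. We regard nodes as boxes, the edges out of latent nodes as hidden
wires, and the outputs of observed nodes as loci. The definitions of
Section~\ref{sec:models} then apply. We take $Z=Y$.

\begin{theorem}\label{thm:dag}
The query $(X,Y,Y)$ is identifiable in $G$, for all choices of the
decompositions \eqref{eq:split}, if and only if no node of $X\cup Y$ is
obstructing.
\end{theorem}

\begin{proof}
Suppose $x$ is obstructing for the district $C$. Choose an edge from $x$ into
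$\wh C$, and an edge into $\wh A$ from each node of $A\setminus Y$. Give each
observed node a single block, containing one qubit. Place this qubit on the
chosen edge, or in the discarded factor if no edge was chosen. The models of
this type are those of a causal structure with no shared loci. It has the same
set $A$ and the same districts, and $x$ is still obstructing. So
Corollary~\ref{cor:quantum} gives a counterexample.

Conversely, suppose no node is obstructing. Fix a district $C$ of $A$, and let
$P$ be the set of observed nodes outside $C$ that feed $C$. Each node of $P$
lies in $X$ or in another district of $A$, so $\wh P\cap\wh C=\emptyset$. Also,
no node of $C\cap Y$ feeds $C$. Choose instruments as follows:
\begin{itemize}
\item outside $C\cup P$, use $\cut$;
\item on $C\cap Y$, use the instrument of (O2) on the whole of $H_v$;
\item at the other nodes of $C\cup P$, measure $k$, leave alone the factors
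that go from a node of $C$ into $\wh C$, and use the instrument of (O2) on each
remaining factor.
\end{itemize}
All branches lie in the projective scheme. The boxes outside $\wh C\cup\wh P$
can be deleted. The nodes that were cut and the nodes of $C\cap Y$ send nothing
into $\wh C$. Given the outcomes, every other node sends known pure states
along its measured factors, and its unmeasured factors stay within $\wh C$. So
the distribution of outcomes is a product $q_Cq_P$, where the two factors
evaluate the diagrams on $\wh C$ and $\wh P$. The proof of
Lemma~\ref{lem:factor}(a) now computes $q_C$ from the data.

Finally, expand a test as in Proposition~\ref{prop:sound}. At a node of
$A\setminus Y$, the identity is equivalent to measuring $k$. Within each block,
expand the identity in the maps $s_l\,e_j$ on every factor that leaves the
node's own block of the diagram or is discarded. At a node of $Y$, expand the
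map in effects $e_j$ followed by states. Once it has been divided among the
children, any state prepared at a node of $X\cup Y$ is a linear combination of
product states within single blocks of \eqref{eq:split}. Each resulting term is
a product of values of the functions $q_C$. \QED
\end{proof}

\section{Conclusion and future work}\label{sec:conclusion}

We have characterised the causal effects that are identifiable from quantum
observations. One criterion covers classical, quantum and mixed diagrams, and
the difference between them comes down to the ability to simulate a cut. Where
a cut can be simulated, only confounding that is adjacent to a district of the
query obstructs identification.

Some cases remain open. In the quantum causal models of Barrett, Lorenz and
Oreshkov~\cite{BLO}, the channels are only required to commute, and no
decomposition \eqref{eq:split} is given in advance. Our counterexamples are
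models of that kind, so the condition of Theorem~\ref{thm:dag} is still
necessary there. We have not shown that it is sufficient. There can also be
schemes without symmetry that are neither passive, cutting nor controlling, and
our results do not cover them. It would further be interesting to know the
complexity of the criterion in Theorem~\ref{thm:compulsory}, and to treat
infinite-dimensional systems.

Finally, we have assumed that observations at different loci can be combined
freely in one run. Without this assumption, the do-calculus is incomplete
already in the classical case~\cite{KNK}, and a quantum theory of data fusion
will need further ideas.

\end{document}
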